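\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\U}{\mathcal U}

\begin{document}

\title{Dirichlet switching priors for optimal tracking\\ of a small set of experts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Many forecasting problems return again and again to a few regimes. In the standard formulation, a forecaster with $n$ experts competes over $T$ rounds with every sequence that switches $k$ times within an unknown pool of $m$ experts. The minimax regret under logarithmic loss is about $m\log(n/m)+k\log m+k\log(T/k)$. The mixture attaining it has exponentially many components, and the efficient algorithms developed since the 2002 work of Bousquet and Warmuth pay the last term twice. We show that the second payment is unnecessary. We give each expert its own switching rate, so that the weight of a sequence factors over the experts, and we follow each factor with a two-number recursion. The resulting rule uses $O(n)$ operations per round and is minimax up to a factor $1+o(1)$ whenever $k=o(T)$. Adapting to unknown $k$ and $m$, with weights from the gamma--Dirichlet hierarchy behind Dirichlet--Laplace priors, multiplies the computing time by a polylogarithmic factor. For bounded losses, a variant removes the term $k\log(T/k)$ entirely and attains the minimax regret with its exact leading constant.

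\section{Introduction}

A forecaster who combines the advice of many experts rarely finds that one of them stays best for long. This has led to a large literature on \emph{tracking}, in which the benchmark may change experts from time to time \cite{HW,Vovk,CBL}. The classical algorithms treat each change as a new search among all the experts. That is wasteful when regimes recur, and Freund asked for an efficient algorithm that profits when the benchmark switches many times within a small unknown pool.

The statistical answer is a counting argument. The forecaster must pay once to name the pool, and then pay at each switch to name its time and its destination within the pool. A uniform mixture over the competing sequences achieves this. It has exponentially many components, however, and even finding the best sequence in hindsight is NP-hard \cite{BW}.

Bousquet and Warmuth \cite{BW} gave the first efficient algorithms. Their bounds charge the correct amounts for the pool and the destinations, but charge twice for the switching times, and they left open whether an efficient method could do better. Koolen, Adamskiy and Warmuth \cite{KAW} gave a Bayesian account of these algorithms with a sharper bound, which Robinson and Herbster \cite{RH} refined further. The approach has also been extended to bounded losses, growing ensembles and multiple tasks \cite{CGLS,MM,ZLDL,HPT}. To our knowledge the double charge has never been removed, and all known bounds with memory for bounded losses retain a logarithm of the horizon. It is not evident that computation should be free here. In online convex optimization, recent work gives evidence of a real computational gap even for a pool of two points \cite{ABH}.

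Our prior for unknown switching rates comes from sparse estimation. Bhattacharya, Pati, Pillai and Dunson \cite{BPPD} avoid a search over subsets by dividing a global gamma scale among the coordinates with Dirichlet weights of very small concentration. A few coordinates then receive nearly all of the scale, and yet the resulting local scales are independent. We use the same construction to divide a global switching rate among the experts. The prior then favors small pools, and supplies a benchmark and the weights of our adaptive rule. For any fixed rates, the weight of a sequence is a product with one factor per expert. The cost of each switching time appears only in the factor of the expert that is entered.

To use this factorization, each expert must be able to leave the sequence without paying to announce when. We achieve this by tracking the running maximum of its accumulated evidence. The device is the Az\'ema--Yor martingale \cite{AY}, which has been used to protect a gambler's peak capital \cite{Dawid,KV}. Together with the factorization it gives a linear-time rule that answers the question of \cite{BW} in the affirmative.

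\section{A new class of tracking rules}

\subsection{Tracking a small set of experts}

In round $t=1,\dots,T$ the forecaster chooses a probability vector $p_t$ on $\{1,\dots,n\}$. A nonzero vector $x_t\in[0,\infty)^n$ is then revealed. The forecaster loses $-\log\ip{p_t}{x_t}$ and expert $i$ loses $-\log x_t(i)$. No assumption is made on the $x_t$. The regret against a \emph{path} $u=(u_1,\dots,u_T)$ of experts is
\begin{equation}\label{eq:regret}
R(u)=\sum_{t=1}^T\log r_t(u_t),\qquad r_t(i)=\frac{x_t(i)}{\ip{p_t}{x_t}}.
\end{equation}
Note that $\sum_ip_t(i)r_t(i)=1$. A bound on \eqref{eq:regret}, divided by $\eta$, is also a regret bound for any $\eta$-mixable loss, such as the squared error on an interval \cite{CBL}.

A \emph{switch} is a round $t\ge2$ with $u_t\ne u_{t-1}$, and the switches cut the path into \emph{segments}. Let $\U(k,m)$ be the set of paths with at most $k$ switches and at most $m$ distinct experts. Whenever this class appears we assume $2\le m\le\min(n,k+1)$ and $k<T$. Throughout we write
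\[
K=k+1,\qquad \Lambda=m\log(en/m).
\]
The minimax regret over $\U(k,m)$ is exactly
\begin{equation}\label{eq:minimax}
M=\log|\U(k,m)|\approx m\log(n/m)+k\log m+k\log(T/k).
\end{equation}
Indeed, the uniform mixture over $\U(k,m)$ has regret at most $M$. Conversely, if $x_t$ is the indicator of $u_t$, then $e^{-R(u)}=\prod_tp_t(u_t)$ sums to one over all paths, so $R(u)\ge M$ for some $u\in\U(k,m)$.

\subsection{Sharing and sleeping rules}

Let $H$ denote the binary entropy in nats. The Fixed Share algorithm \cite{HW}, which has no memory, guarantees regret at most
\begin{equation}\label{eq:fs}
\log n+k\log(n-1)+(T-1)H\Big(\frac k{T-1}\Big).
\end{equation}
The rule of \cite{KAW} lets each expert fall asleep and wake up according to its own Markov chain, in the framework of specialists \cite{FSSW}. Its guarantee is
\begin{equation}\label{eq:kaw}
m\log\frac nm+mH\Big(\frac1m\Big)+(T-1)H\Big(\frac k{T-1}\Big)+(m-1)(T-1)H\Big(\frac k{(m-1)(T-1)}\Big).
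\end{equation}
The last term pays for the times at which experts wake. The one before it pays for the times at which they fall asleep, and is about $k\log(eT/k)$. These are the same times, but the experts keep separate accounts and cannot share that information. The refinement in \cite{RH} still charges twice for all but about $m$ of the switches.

\subsection{Dirichlet priors on switching rates}

Suppose that a path jumps to expert $i$ at rate $\psi_i$ whenever it is elsewhere. For a path $u$, let $k_i$ be the number of switches into $i$, and let
\[
E_i=k_i+\#\{t:u_t\ne i\}\le T
\]
be the exposure of $i$. We use the discrete-time weight
\begin{equation}\label{eq:w}
w(u\mid\psi)=\prod_{i=1}^n\psi_i^{k_i}e^{-\psi_iE_i}.
\end{equation}
Following the hierarchy of \cite{BPPD}, write the rates as a global rate times an allocation:
\begin{equation}\label{eq:prior}
\psi_i=\tau\phi_i,\qquad \phi\sim\mathrm{Dir}(a,\dots,a),\qquad \tau\sim\mathrm{gamma}(na,1),
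\end{equation}
with $\phi$ and $\tau$ independent. We take $a=1/(nL)$, where $L=\lceil\log(nT)\rceil$, and define $\Pi(u)=n^{-1}\mathbb E\,w(u\mid\psi)$.

\begin{proposition}\label{prop:prior}
The weights $\Pi(u)$ sum to at most one, and
\[
\Pi(u)=\frac1n\prod_{i=1}^n\frac{\Gamma(k_i+a)}{\Gamma(a)\,(1+E_i)^{k_i+a}}.
\]
If $u$ has $k$ switches and $m$ distinct experts, of which $m'\in\{m-1,m\}$ have $k_i\ge1$, then
\[
-\log\Pi(u)=\sum_{i:k_i\ge1}k_i\log\frac{eE_i}{k_i}+m'\log(nL)+\log n+O\{m\log(k+2)\}.
\]
\end{proposition}

The proof is in the Appendix. The mixture of paths under $\Pi$ has regret at most $-\log\Pi(u)$, so it pays once for each switch, without knowing $k$ or $m$. We do not compute this mixture. What we use is that \eqref{eq:w} is a product over experts and, for the weights of the Dirichlet rule below, that the rates in \eqref{eq:prior} are independent $\mathrm{gamma}(a,1)$ variables. Each expert can therefore be made responsible for its own factor and its own rate.

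\subsection{Computation}\label{sec:comp}

The rule maintains a finite set of \emph{units} $s=(i,\psi,\beta)$. Each consists of an expert $i$, a rate $\psi\in(0,1]$ and an exponent $\beta\in(0,1)$. The units carry positive weights $\pi_s$ that sum to one. Each unit stores an overall score $A_s$ and a score $B_s$ for being currently on the path, initialized at $A_s=1$ and $B_s=1-\beta$. Round $t$ has three steps.

\begin{description}
\item[(i)] For each unit, set
\[
\tilde A_s=\max(B_s,\,e^{-\psi}A_s),\qquad \tilde B_s=\max\{B_s,\,(1-\beta)\psi e^{-\psi}A_s\}.
\]
\item[(ii)] Give each unit the stake $W_s=\pi_s\beta\tilde B_s\tilde A_s^{\beta-1}/(1-\beta^2)$. Let $p_t(i)$ be proportional to the total stake of the units belonging to expert $i$.
\item[(iii)] After observing $x_t$, set $B_s\leftarrow\tilde B_s\,r_t(i)$ and then $A_s\leftarrow\max(e^{-\psi}A_s,\,B_s)$.
\end{description}

The recursion takes a maximum over past histories, as in Page's CUSUM statistic \cite{Page}. Entering the path costs a factor $(1-\beta)\psi e^{-\psi}$ in step (i), whereas leaving it in step (iii) is free. We consider two choices of units.

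The \emph{tuned rule} is for given $k$ and $m$. It has one unit per expert, with $\pi_s=1/n$ and
\begin{equation}\label{eq:tuned}
\psi=\frac k{(m-1)T+k},\qquad \frac\beta{1-\beta}=\frac\Lambda K+\sqrt{\frac\Lambda K}.
\end{equation}
It takes $O(n)$ operations per round.\footnote{Arithmetic operations, exponentials and logarithms are counted at unit cost.}

The \emph{Dirichlet rule} needs neither $k$ nor $m$. Its units are all the triples with
\[
\psi=e^{-j/L}\quad(j=0,\dots,L^2),\qquad \frac\beta{1-\beta}=e^{l}\quad(l=-L,\dots,L),
\]
and its weights are $\pi_s\propto\psi^ae^{-\psi}$. This is the $\mathrm{gamma}(a,1)$ density on the logarithmic scale, with the spike below $e^{-L}$ discarded. The rule takes $O(nL^3)$ operations per round.

We also treat bounded losses. Here $\ell_t\in[0,1]^n$ is revealed in round $t$, and the regret is
\[
R^{\rm b}(u)=\sum_{t=1}^T\{\ip{p_t}{\ell_t}-\ell_t(u_t)\}.
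\]
Set $x_t(i)=e^{-\eta\ell_t(i)}$ with $\eta\in(0,1]$. The \emph{bounded-loss rule} has parameters $\beta,\lambda\in(0,1)$. For each expert it stores a score $A_i$ and a ratio $z_i$, initialized at $1$ and $\lambda$.

\begin{description}
\item[(i$'$)] Let $p_t(i)$ be proportional to $A_i^\beta(z_i-\lambda)$, and uniform if all these numbers vanish.
\item[(ii$'$)] With $v=z_ir_t(i)$, set $A_i\leftarrow A_i\max(1,v)$ and $z_i\leftarrow\min\{1,\max(\lambda,v)\}$.
\end{description}

The product $A_iz_i$ plays the role of $B_s$. Staking only the excess of $z_i$ over its floor is in the spirit of the shifted entropy regularizer of \cite{BCNS}. This rule also takes $O(n)$ operations per round.

\section{Regret properties}

Our main result compares the tuned rule with the minimax value \eqref{eq:minimax}.

\begin{theorem}\label{thm:main}
For all $x_1,\dots,x_T$ and all $u\in\U(k,m)$, the tuned rule satisfies
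\begin{equation}\label{eq:main}
R(u)\le k\log\frac{e\{(m-1)T+k\}}k+\Lambda+3K\log\big(1+\sqrt{\Lambda/K}\big).
\end{equation}
If $T/k\to\infty$, the right side is $(1+o(1))M$, uniformly in $n$ and $m$. If in addition $\Lambda=o(k)$, the right side is $M+o(k)$.
\end{theorem}

The theorems of this section are proved in Section \ref{sec:proof}. The bound \eqref{eq:kaw} exceeds $M$ by about $k\log(eT/k)$. Theorem \ref{thm:main} replaces this excess by a remainder that does not grow with $T$. When the pool is revisited often, the excess cost per switch even tends to zero. We do not know whether a polynomial-time rule can attain $M$ exactly.

The next result shows that the tuning can be left to the prior.

\begin{theorem}\label{thm:adapt}
Let $u$ be any path, let $k$ and $m$ be its numbers of switches and of distinct experts, and put $\Lambda_*=m\log(81nL^3/m)$. For all $x_1,\dots,x_T$, the Dirichlet rule satisfies
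\begin{equation}\label{eq:adapt}
R(u)\le\sum_{i:k_i\ge1}k_i\log\frac{eE_i}{k_i}+\Lambda_*+5K\log\big(1+\sqrt{\Lambda_*/K}\big)+\frac k{2L^2}+1.
\end{equation}
Consequently its worst-case regret over $\U(k,m)$ is $(1+o(1))M$ as $T/k\to\infty$, uniformly in $n$ and $m$.
\end{theorem}

The sum in \eqref{eq:adapt} is the one in Proposition \ref{prop:prior}. It is never larger than the first term of \eqref{eq:main}, and it is smaller when some members of the pool are visited much more often than others.

For bounded losses, the earlier guarantees have the form $O(\sqrt{T(k\log T+m\log n)})$, or the same with $\log(mT/k)$ in place of $\log T$ \cite{BW,CGLS,ZLDL}. In this setting the switching times turn out to cost nothing to first order. Define
\[
D=m\log(n/m)+K\log m,\qquad d=D/K .
\]

\begin{theorem}\label{thm:bounded}
Let $T\ge8D$. Run the bounded-loss rule with $\eta=\sqrt{8D/T}$, $\beta=d/(1+d)$ and $1/\lambda=1+8md(1+d)$. For all losses in $[0,1]$ and all $u\in\U(k,m)$,
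\begin{equation}\label{eq:bounded}
R^{\rm b}(u)\le\Big\{1+\frac{5+2\log(1+d)}{2d}\Big\}\sqrt{\frac{DT}2}\le4\sqrt{DT}.
\end{equation}
If $d\to\infty$ and $T/D\to\infty$, then every forecaster has worst-case regret at least $(1-o(1))\sqrt{DT/2}$ over $\U(k,m)$.
\end{theorem}

Thus in this regime the minimax regret is $(1+o(1))\sqrt{DT/2}$, and it is attained in linear time. When $T<8D$, the bound $4\sqrt{DT}$ holds trivially for every rule.

\subsection{Auxiliary results}

The proofs rest on two properties of steps (i)--(iii), which hold for any choice of units. The first says that the score of a unit dominates its expert's share of the regret, discounted by that expert's factor in \eqref{eq:w}.

\begin{lemma}\label{lem:score}
After round $T$, for every path $u$ and every unit $s=(i,\psi,\beta)$,
\[
A_s\ge(1-\beta)^{k_i+\mathbf 1\{u_1=i\}}\;\psi^{k_i}e^{-\psi E_i}\prod_{t:u_t=i}r_t(i).
\]
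\end{lemma}

The second says that few units can have large scores at once. It has the same function here as the posterior compressibility property has in \cite{BPPD}.

\begin{lemma}\label{lem:budget}
After every round, $\sum_s\pi_sA_s^{\beta}/(1+\beta)\le1$, where $\beta$ denotes the exponent of the unit $s$.
\end{lemma}

Although $A_s$ is a maximum over all the times at which the expert might have left the path, Lemma \ref{lem:budget} contains no union bound over those times. Its only price is the exponent $\beta<1$. The counterpart of both lemmas for bounded losses is the following.

\begin{lemma}\label{lem:bounded}
Run the bounded-loss rule. If a path $u$ has $j_i$ segments on expert $i$, then after round $T$,
\[
A_i\ge\lambda^{j_i}\prod_{t:u_t=i}r_t(i),\qquad
\sum_{i=1}^nA_i^\beta\le n\exp\Big\{\frac{\beta\lambda\eta^2T}{(1-\beta)(1-\lambda)}\Big\}.
\]
\end{lemma}

The horizon enters only through $\eta^2T$, which is why $\log T$ disappears from \eqref{eq:bounded}. Finally we need lower bounds on $M$. Write $(n)_m=n(n-1)\cdots(n-m+1)$.

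\begin{lemma}\label{lem:count}
We have
\begin{align*}
M&\ge\log\Big\{\binom{T-1}k(n)_m(m-1)^{K-m}\Big\}\\
&\ge k\log\frac{e(m-1)(T-k)}k+\Lambda-2m-1-\tfrac12\log k .
\end{align*}
Moreover, $M\ge\max\{m\log n,\ (m-1)\log(T-1)\}-m$.
\end{lemma}

All four lemmas are proved in the Appendix.

\section{Numerical comparison}

Table \ref{tab:1} evaluates the guarantees for $n=1000$, $m=5$ and $T=10^6$. The entries are values of the formulas, and no simulation is involved. In this range the double charge cancels the benefit of memory, and \eqref{eq:kaw} is no better than the Fixed Share bound. The bound \eqref{eq:main} is within about $12\%$ of the minimax value at $k=100$, and within $3\%$ at $k=10^4$.

\begin{table}[ht]
\centering
\caption{Regret bounds in thousands of nats.}\label{tab:1}
\begin{tabular}{lccc}\toprule
$k$ & $100$ & $1000$ & $10^4$\\ \midrule
Fixed Share \eqref{eq:fs} & 1.72 & 14.8 & 125\\
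Sleeping experts \eqref{eq:kaw} & 2.21 & 17.2 & 126\\
Theorem \ref{thm:main} & 1.33 & 9.82 & 71.6\\ \midrule
First lower bound in Lemma \ref{lem:count} & 1.19 & 9.32 & 69.9\\ \bottomrule
\end{tabular}
\end{table}

\section{Application to sources with recurring regimes}

Consider the sequential coding of $T$ bits. The benchmark is the best Bernoulli source whose parameter changes at most $k$ times and takes at most $m$ values. Without the restriction to $m$ values, the optimal redundancy for fixed $k$ is about $(k+K/2)\log T$ \cite{Merhav,SM}.

Let $N=\lceil\sqrt T\rceil$ and suppose $m\le2N$. Take as experts the $n=2N$ constant predictions $q_j=j^2/(2N^2)$ and $1-q_j$, for $j=1,\dots,N$. If $\theta\le1/2$ and $q_j$ is the smallest grid point with $q_j\ge\theta$, the Bernoulli divergence satisfies
\[
\mathrm{KL}(\theta\,\|\,q_j)\le\frac{(q_j-\theta)^2}{q_j(1-q_j)}\le\frac{j^2/N^4}{j^2/(4N^2)}\le\frac4T .
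\]
The case $\theta>1/2$ is symmetric. Rounding the empirical frequency of each regime to the grid therefore costs at most $4$ nats in total, and the redundancy of the tuned rule on every string is at most the right side of \eqref{eq:main} plus $4$.

For fixed $k$ and $m$ this equals $(k+m/2)\log T+O(\log\log T)$, and it is achieved with $O(\sqrt T)$ operations per bit. The bound \eqref{eq:kaw} would give $(2k+m/2)\log T$, which is worse than ignoring the recurrence altogether.

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:bounded}}\label{sec:proof}

We begin with an inequality common to the first two theorems. Let $u$ have at most $k$ switches, and let $I$ be a set of exactly $m$ experts that includes all those used by $u$. For each $i\in I$ choose a unit $s_i=(i,\psi_i,\beta)$, all with the same exponent. Taking logarithms in Lemma \ref{lem:score} and summing over $I$ gives
\[
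R(u)\le\sum_{i\in I}\Big(k_i\log\frac1{\psi_i}+\psi_iE_i\Big)+K\log\frac1{1-\beta}+\sum_{i\in I}\log A_{s_i}.
\]
By Lemma \ref{lem:budget}, $\sum_{i\in I}\pi_{s_i}A_{s_i}^\beta\le1+\beta\le e$. The inequality of arithmetic and geometric means then yields
\[
\sum_{i\in I}\log A_{s_i}\le\frac{\Lambda_0}\beta\qquad\text{for any}\quad\Lambda_0\ge\sum_{i\in I}\log\frac e{m\pi_{s_i}} .
\]
Put $y=\beta/(1-\beta)$, so that $1/\beta=1+1/y$ and $1/(1-\beta)=1+y$. We have shown that
\begin{equation}\label{eq:master}
R(u)\le\sum_{i\in I}\Big(k_i\log\frac1{\psi_i}+\psi_iE_i\Big)+\Lambda_0+\frac{\Lambda_0}y+K\log(1+y).
\end{equation}
Let $\xi=\Lambda_0/K$ and $y_*=\xi+\sqrt\xi$. Since $1+y_*\le(1+\sqrt\xi)^2$, and $c/(1+c)\le\log(1+c)$ for $c\ge0$,
\begin{equation}\label{eq:y}
K\log(1+y_*)\le2K\log(1+\sqrt\xi),\qquad
\frac{\Lambda_0}{y_*}=\frac{K\sqrt\xi}{1+\sqrt\xi}\le K\log(1+\sqrt\xi).
\end{equation}

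\begin{proof}[Proof of Theorem \ref{thm:main}]
For the tuned rule we may take $\Lambda_0=\Lambda$, and then $y=y_*$ by \eqref{eq:tuned}. In each round exactly $m-1$ members of $I$ are off the path. Hence
\[
\sum_{i\in I}k_i\le k,\qquad\sum_{i\in I}E_i\le(m-1)T+k .
\]
With $\psi$ as in \eqref{eq:tuned}, the sum in \eqref{eq:master} is at most $k\log(1/\psi)+k$. Together with \eqref{eq:y}, this proves \eqref{eq:main}.

By Lemma \ref{lem:count}, the right side of \eqref{eq:main} exceeds $M$ by at most
\begin{equation}\label{eq:gap}
3K\log\big(1+\sqrt{\Lambda/K}\big)+k\log\frac{T+k}{T-k}+2m+1+\tfrac12\log k .
\end{equation}
Suppose that $T/k\to\infty$. Since $m\le K\le2k$, the same lemma shows that $M/K\to\infty$ and $\Lambda\le M+O(K)$. So \eqref{eq:gap} is $O\{K\log(2+M/K)\}=o(M)$. If also $\Lambda=o(k)$, then $m=o(k)$ and $k\to\infty$, and every term of \eqref{eq:gap} is $o(k)$.
\end{proof}

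\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Let $I$ be the set of experts used by $u$. There are $(L^2+1)(2L+1)\le4L^3$ units per expert, and $\psi^ae^{-\psi}\in[e^{-2},1]$ on the grid. Hence $\pi_s\ge1/(4e^2nL^3)$, and we may take $\Lambda_0=\Lambda_*$.

If $k_i\ge1$, then $k_i/E_i\in[1/T,1]$. So the grid contains a rate $\psi_i=e^{-\delta}k_i/E_i$ with $0\le\delta\le1/L$, and for this rate
\[
k_i\log\frac1{\psi_i}+\psi_iE_i=k_i\log\frac{eE_i}{k_i}+k_i(\delta+e^{-\delta}-1)\le k_i\log\frac{eE_i}{k_i}+\frac{k_i}{2L^2}.
\]
Only the expert $u_1$ can belong to $I$ and have $k_i=0$. In that case take $\psi_i=e^{-L}$, which contributes at most $1$.

Next, $1/T\le\xi\le\log(81nL^3)$ and $L\ge2$, so $e^{-L}\le y_*\le e^{L+1}$. The grid therefore contains a value $y\in[y_*/e,\,y_*]$. By \eqref{eq:y}, the last two terms of \eqref{eq:master} total at most $(2+e)K\log(1+\sqrt\xi)$. This proves \eqref{eq:adapt}.

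For the last assertion, let $u\in\U(k,m)$. Each summand in \eqref{eq:adapt} is the minimum over $\psi$ of $k_i\log(1/\psi)+\psi E_i$. Substituting the rate \eqref{eq:tuned} bounds their sum by the first term of \eqref{eq:main}. The remaining terms of \eqref{eq:adapt} are increasing in $k$ and $m$, so they may be evaluated at the parameters of the class.

Now $\Lambda_*-\Lambda=O(m\log L)$. The last bound in Lemma \ref{lem:count} shows that $M$ is at least a constant times $mL$ for large $T$. Hence $\Lambda_*-\Lambda=o(M)$, and we conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $I$ be a set of $m$ experts that includes those used by $u$. The path has at most $K$ segments. By Lemma \ref{lem:bounded} and the inequality of the means,
\[
\sum_t\log r_t(u_t)\le K\log\frac1\lambda+\frac m\beta\log\frac nm+\frac{m\lambda\eta^2T}{(1-\beta)(1-\lambda)} .
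\]
For the stated parameters, the last term equals $K$. The middle term is at most $m\log(n/m)+K$, and $1/\lambda\le8m(1+d)^2$. The right side is therefore at most $D+K\{5+2\log(1+d)\}$.

Hoeffding's lemma gives $\log r_t(i)\ge\eta\{\ip{p_t}{\ell_t}-\ell_t(i)\}-\eta^2/8$. Hence
\[
R^{\rm b}(u)\le\frac{D+K\{5+2\log(1+d)\}}\eta+\frac{\eta T}8,
\]
which is the first bound in \eqref{eq:bounded}. The second follows because the factor in braces in \eqref{eq:bounded} is decreasing in $d$, and $d\ge\log2$.

For the lower bound we adapt the usual random-loss argument \cite[Section 3.7]{CBL}. Let all the losses be independent fair bits, so that any forecaster has expected loss $T/2$. Let $\mu(b,N)\ge0$ be the expected maximum of $N$ independent copies of $b/2-\mathrm{Bin}(b,1/2)$. We claim that
\begin{equation}\label{eq:max}
\mu(b,N)\ge(1-o(1))\sqrt{\tfrac12b\log N}\qquad\text{as }N\to\infty,\ b/\log N\to\infty .
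\end{equation}
Cram\'er's moderate deviation theorem \cite[Section XVI.7]{Feller} implies that one copy exceeds $c$ with probability $\exp\{-(2+o(1))c^2/b\}$ when $c^2/b\to\infty$ and $c/b\to0$. Fix $\varepsilon\in(0,1)$ and take $c=(1-\varepsilon)\sqrt{b\log N/2}$. The probability is then $N^{-(1-\varepsilon)^2+o(1)}$, so the maximum exceeds $c$ with probability tending to one. The negative part of the maximum has expectation at most $\sqrt b=o(c)$. This proves \eqref{eq:max}.

Put $N_j=n$ for $j\le m$ and $N_j=m$ for $m<j\le K$, so that $\sum_j\log N_j=D$. Form consecutive blocks of rounds with lengths $b_j=\lfloor T\log N_j/D\rfloor$. On each of the first $m$ blocks, let $u$ follow the best of all $n$ experts. Complete these winners to a pool of exactly $m$ experts by a fixed rule. On each later block, let $u$ follow the best member of the pool. On any leftover rounds, let $u$ keep its last expert.

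Then $u\in\U(k,m)$. The pool is independent of the later losses, so the expected regret is $\sum_j\mu(b_j,N_j)$. Blocks with $\log N_j\le\sqrt d$ contribute at most $K\sqrt d=o(D)$ to $\sum_j\log N_j$, and we discard them. The bound \eqref{eq:max} applies to all the others, and the expected regret is at least $(1-o(1))\,D\sqrt{T/(2D)}$, as required.
\end{proof}

\appendix
\section*{Appendix}

\subsection*{Proof of Proposition \ref{prop:prior}}

Fix $\psi$ and suppose $u_{t-1}=j$. Round $t$ multiplies \eqref{eq:w} by $e^{-(\tau-\psi_j)}$ if the path stays, and by $\psi_ie^{-\tau}$ if it moves to $i\ne j$. These factors sum to at most $e^{-(\tau-\psi_j)}(1+\tau-\psi_j)\le1$. The first round contributes a factor at most one for each of the $n$ starting points. Hence $\sum_u\Pi(u)\le1$.

Under \eqref{eq:prior} the $\psi_i$ are independent $\mathrm{gamma}(a,1)$ variables, and the product formula follows by integrating each factor. For $k_i\ge1$ we have
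\[
a(k_i-1)!\le\frac{\Gamma(k_i+a)}{\Gamma(a)}\le a\,k_i!,\qquad 0\le k_i\log\Big(1+\frac1{E_i}\Big)\le1 .
\]
Also $a\sum_i\log(1+E_i)\le1$. Stirling's formula now gives the expansion. \qed

\subsection*{Proof of Lemma \ref{lem:score}}

Let $P_t$ be the right side of the lemma, computed for the first $t$ rounds of $u$. We show by induction that after round $t$ we have $A_s\ge P_t$, and also $B_s\ge P_t$ if $u_t=i$. Step (iii) ensures $A_s\ge B_s$. For $t=1$ the claim holds because $\tilde B_s\ge1-\beta$ and the new $A_s$ is at least $e^{-\psi}$. For $t\ge2$ there are three cases.

If $u_t\ne i$, then $P_t=e^{-\psi}P_{t-1}$, and the new $A_s$ is at least $e^{-\psi}$ times the old one.

If $u_{t-1}=u_t=i$, then $P_t=r_t(i)P_{t-1}$, and $\tilde B_s\ge B_s\ge P_{t-1}$.

If $u_{t-1}\ne u_t=i$, then $P_t=(1-\beta)\psi e^{-\psi}r_t(i)P_{t-1}$, and $\tilde B_s\ge(1-\beta)\psi e^{-\psi}A_s$, where $A_s\ge P_{t-1}$.

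In the last two cases the new $B_s=\tilde B_sr_t(i)$ is at least $P_t$. \qed

\subsection*{Proof of Lemma \ref{lem:budget}}

Fix a unit and drop its subscript. Define the Az\'ema--Yor potential
\[
g(A,B)=(1-\beta)A^\beta+\beta BA^{\beta-1}.
\]
We have $\partial g/\partial A=\beta(1-\beta)A^{\beta-2}(A-B)$. So $g(\cdot,B)$ is decreasing up to $B$ and increasing thereafter. Recall that $B\le A$ at the start of every round.

We first show that step (i) does not increase the potential:
\begin{equation}\label{eq:step1}
g(\tilde A,\tilde B)\le g(A,B).
\end{equation}
If $B\ge(1-\beta)\psi e^{-\psi}A$, then $\tilde B=B$ and $B\le\tilde A\le A$, so \eqref{eq:step1} follows from monotonicity. Otherwise $B<e^{-\psi}A$, because $\psi\le1$. Then $\tilde A=e^{-\psi}A$ and $\tilde B=(1-\beta)\psi\tilde A$, so
\[
g(\tilde A,\tilde B)=(1-\beta)A^\beta e^{-\beta\psi}(1+\beta\psi)\le(1-\beta)A^\beta\le g(A,B).
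\]

Let $(A',B')$ be the state after step (iii). The value $A'=\max(e^{-\psi}A,B')$ minimizes $g(\cdot,B')$ over $[e^{-\psi}A,\infty)$, and this interval contains $\tilde A$. Since $g$ is affine in its second argument,
\begin{equation}\label{eq:step3}
g(A',B')\le g(\tilde A,\tilde Br_t(i))=g(\tilde A,\tilde B)+\beta\tilde B\tilde A^{\beta-1}\{r_t(i)-1\}.
\end{equation}

Now put $V_s=\pi_sg(A_s,B_s)/(1-\beta^2)$. Initially $g=(1-\beta)(1+\beta)$, so $\sum_sV_s=1$. By \eqref{eq:step1} and \eqref{eq:step3}, round $t$ increases $\sum_sV_s$ by at most
\[
\sum_sW_s\{r_t(i)-1\}=\Big(\sum_sW_s\Big)\sum_ip_t(i)\{r_t(i)-1\}=0 .
\]
Thus $\sum_sV_s\le1$ at all times. The lemma follows from $g(A,B)\ge(1-\beta)A^\beta$. \qed

\subsection*{Proof of Lemma \ref{lem:bounded}}

Fix an expert and drop its subscript. Write $r=r_t(i)$, and let $(A',z')$ be the state after step (ii$'$). Then $A'\ge A$, $\lambda\le z'\le1$ and $A'z'\ge Azr$. At the start of a segment $Az\ge\lambda A$, and at its end $A\ge Az$. So each segment spent on this expert multiplies $A$ by at least $\lambda$ times the product of the $r_t(i)$ over the segment. Since $A$ never decreases, the first inequality follows.

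For the second, let $c=(1-\beta)(1-\lambda)$ and define, for $z>0$,
\[
h(z)=c+\beta\{z-\lambda-\lambda\log(z/\lambda)\}.
\]
The minimum of $h$ is $h(\lambda)=c$, and $h(1)\le1-\lambda$. With $v=zr$, we claim that
\begin{equation}\label{eq:h}
(A')^\beta h(z')\le A^\beta h(v).
\end{equation}
For $\lambda\le v\le1$ this is an equality. For $v<\lambda$ it holds because $h(\lambda)$ is the minimum. For $v>1$, the inequalities $v^\beta\le1+\beta(v-1)$ and $\log v\le v-1$ give
\[
v^\beta h(1)\le h(1)+\beta(1-\lambda)(v-1)\le h(1)+\beta(v-1)-\beta\lambda\log v=h(v).
\]

Next, direct calculation shows that
\[
h(zr)=h(z)+\beta(z-\lambda)(r-1)+\beta\lambda(r-1-\log r).
\]
Since $|\log r|\le\eta\le1$, we have $r-1-\log r\le\eta^2$. Step (i$'$) makes $\sum_iA_i^\beta(z_i-\lambda)\{r_t(i)-1\}$ vanish. By \eqref{eq:h}, the sum $\Phi=\sum_iA_i^\beta h(z_i)$ therefore increases in one round by at most
\[
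\beta\lambda\eta^2\sum_iA_i^\beta\le\frac{\beta\lambda\eta^2}c\,\Phi .
\]
Initially $\Phi=nc$, and always $\Phi\ge c\sum_iA_i^\beta$. This gives the second inequality. \qed

\subsection*{Proof of Lemma \ref{lem:count}}

Choose exactly $k$ switching times. Give the first $m$ segments distinct experts. Give each later segment one of those $m$ experts, different from its predecessor. This produces $\binom{T-1}k(n)_m(m-1)^{K-m}$ distinct members of $\U(k,m)$, which is the first inequality. The second follows from
\[
\binom{T-1}k\ge\frac{(T-k)^k}{k!},\qquad k!\le e\sqrt k\,(k/e)^k,\qquad (n)_m\ge(n/e)^m,
\]
together with $(m-1)\log(m-1)\le m\log m$.

Finally, $\U(m-1,m)\subset\U(k,m)$. The same count with $m-1$ switches gives
\[
M\ge m\log\frac ne+(m-1)\log\frac{T-1}{m-1}.
\]
The last assertion follows because $T\ge m$ and $n\ge m$. \qed

\begin{thebibliography}{99}\small

\bibitem{ABH} A. Assos, A. Brahmbhatt and E. Hazan. Tracking a small set of experts in online convex optimization. arXiv:2610.20416, 2026.

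\bibitem{AY} J. Az\'ema and M. Yor. Une solution simple au probl\`eme de Skorokhod. \emph{S\'eminaire de Probabilit\'es XIII}, 90--115, 1979.

\bibitem{BPPD} A. Bhattacharya, D. Pati, N. S. Pillai and D. B. Dunson. Dirichlet--Laplace priors for optimal shrinkage. \emph{J. Amer. Statist. Assoc.}, 110:1479--1490, 2015. arXiv:1401.5398.

\bibitem{BW} O. Bousquet and M. K. Warmuth. Tracking a small set of experts by mixing past posteriors. \emph{J. Mach. Learn. Res.}, 3:363--396, 2002.

\bibitem{BCNS} N. Buchbinder, S. Chen, J. Naor and O. Shamir. Unified algorithms for online learning and competitive analysis. \emph{COLT}, 2012.

\bibitem{CGLS} N. Cesa-Bianchi, P. Gaillard, G. Lugosi and G. Stoltz. Mirror descent meets fixed share (and feels no regret). \emph{NIPS}, 2012.

\bibitem{CBL} N. Cesa-Bianchi and G. Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

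\bibitem{Dawid} A. P. Dawid, S. de Rooij, G. Shafer, A. Shen, N. Vereshchagin and V. Vovk. Insuring against loss of evidence in game-theoretic probability. \emph{Statist. Probab. Lett.}, 81:157--162, 2011.

\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{FSSW} Y. Freund, R. E. Schapire, Y. Singer and M. K. Warmuth. Using and combining predictors that specialize. \emph{STOC}, 1997.

\bibitem{HPT} M. Herbster, S. Pasteris and L. Tse. Online multitask learning with long-term memory. \emph{NeurIPS}, 2020.

\bibitem{HW} M. Herbster and M. K. Warmuth. Tracking the best expert. \emph{Machine Learning}, 32:151--178, 1998.

\bibitem{KAW} W. M. Koolen, D. Adamskiy and M. K. Warmuth. Putting Bayes to sleep. \emph{NIPS}, 2012.

\bibitem{KV} W. M. Koolen and V. Vovk. Buy low, sell high. \emph{Theoret. Comput. Sci.}, 558:144--158, 2014.

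\bibitem{Merhav} N. Merhav. On the minimum description length principle for sources with piecewise constant parameters. \emph{IEEE Trans. Inform. Theory}, 39:1962--1967, 1993.

\bibitem{MM} J. Mourtada and O.-A. Maillard. Efficient tracking of a growing number of experts. \emph{ALT}, 2017.

\bibitem{Page} E. S. Page. Continuous inspection schemes. \emph{Biometrika}, 41:100--115, 1954.

\bibitem{RH} J. Robinson and M. Herbster. Improved regret bounds for tracking experts with memory. \emph{NeurIPS}, 2021.

\bibitem{SM} G. I. Shamir and N. Merhav. Low-complexity sequential lossless coding for piecewise-stationary memoryless sources. \emph{IEEE Trans. Inform. Theory}, 45:1498--1519, 1999.

\bibitem{Vovk} V. Vovk. Derandomizing stochastic prediction strategies. \emph{Machine Learning}, 35:247--282, 1999.

\bibitem{ZLDL} K. Zheng, H. Luo, I. Diakonikolas and L. Wang. Equipping experts/bandits with long-term memory. \emph{NeurIPS}, 2019.

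\end{thebibliography}

\end{document}
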